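\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Interpolation on finite projective spaces]{Interpolation with multiplicities at the rational points of a finite projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$ and let $k$ be an algebraic closure of $\F_q$. Fix $n\geq 2$, and let $S_d$ denote the space of forms of degree $d$ in $S=k[x_0,\dots,x_n]$. Write $I_P\subset S$ for the ideal of a point $P\in\PP^n$. For $m\geq 1$, the forms vanishing to order at least $m$ at every rational point generate the ideal
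$$I^{(m)}=\bigcap_{P\in\PP^n(\F_q)}I_P^m,$$
which is the $m$-th symbolic power of $I=I^{(1)}$. It defines a finite scheme $Z_m\subset \PP^n$ of length $\binom{n+m-1}{n}\frac{q^{n+1}-1}{q-1}$. The restriction map
$$\ev_{d,m}:S_d\longrightarrow H^0(Z_m,\mathcal{O}(d))$$
records the Taylor coefficients of order less than $m$ of a form at all the rational points. Its kernel is $I^{(m)}_d$, and its rank $H(d,m)$ is the Hilbert function of $Z_m$. The map is defined over $\F_q$, so the rank is the same for forms with coefficients in $\F_q$.

The basic problem of interpolation theory is to decide when such a map has maximal rank, that is, when it is injective or surjective. For points in general position the problem has a long history, see for instance \cite{Nag59, AH95}. The rational points are very far from being in general position, and a count of dimensions does not predict the answer. In this article we solve the problem for $Z_m$, for all $n$, $q$, $m$ and $d$.

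The case $m=1$ is known from the theory of projective Reed--Muller codes. Let $\tau_l$ be the number of monomials of degree $l$ in $x_0,\dots,x_n$ with all exponents less than $q$, and put
$$\rho(\delta):=\sum_{\substack{0<l\leq \delta\\ l\equiv \delta \bmod (q-1)}}\tau_l,\qquad\qquad \theta_{ij}:=x_ix_j^q-x_jx_i^q.$$

\begin{thm}[\cite{Sor91, MR98}]\label{known}
The ideal $I$ is generated by the forms $\theta_{ij}$, and $H(d,1)=\rho(d)$ for all $d\geq 1$. In particular, $\ev_{d,1}$ is injective if and only if $d\leq q$, and it is surjective if and only if $d\geq n(q-1)+1$.
\end{thm}

For higher multiplicities this leaves three questions.
\begin{enumerate}
\item What is the least degree of a non-zero form in $I^{(m)}$?
\item From which degree on can one prescribe all the Taylor coefficients of order less than $m$ at the rational points?
\item What replaces the formula $H(d,1)=\rho(d)$?
\end{enumerate}
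The closest earlier results that we know of are the following.
\begin{itemize}
\item On the projective line $I^{(m)}$ is generated by $\theta_{01}^m$. This gives the familiar filtration on the symmetric power representations of $\GL_2(\F_q)$, cf. \cite{Glo78}.
\item The rational points of affine space form a complete intersection, and the analogous questions are well understood there \cite{Bru92, BS09, DKSS13}. One deduces that a non-zero form in $I^{(m)}$ has degree at least $qm$.
\item If one only allows products of rational linear forms, then (1) is answered by the Griesmer bound for linear codes and the construction of Solomon and Stiffler \cite{Gri60, SS65}.
\item For the ideal of all the rational points but one, the least degree in the symbolic powers is determined asymptotically in \cite{DHNSST15}, along with the resurgence.
\item For $n=3$, $q=p$ and $m<p$, Sziklai \cite{Szi26} showed that $I^{(m)}_{(p+1)m}$ is spanned by products of the $\theta_{ij}$. This is a step in his proof of the strong cylinder conjecture.
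\end{itemize}

We give complete answers to (1) and (2). The answer to (2) involves the $p$-adic digits of $m+n-2$. Put $L=m+n-2$, let $\pi$ be the largest power of $p$ such that $(n-1)\pi\leq L$ (possibly $\pi=1$), and set
$$L^*:=\pi\lfloor L/\pi\rfloor.$$

\begin{thm}\label{main}
Let $n\geq 2$, $m\geq 1$ and $d\geq 0$, and let $q$ be any prime power.

(a) The map $\ev_{d,m}$ is injective if and only if
$$\sum_{i=1}^n\left\lfloor\frac{d-m}{q^i}\right\rfloor<m.$$

(b) The map $\ev_{d,m}$ is surjective if and only if
$$d\geq (q+1)m-1+\max\{0,\,(n-1)q-L^*\}.$$
\end{thm}

\begin{remark}
(a) Part (a) says that the Griesmer bound holds for arbitrary hypersurfaces. Part (b) says that the Castelnuovo--Mumford regularity of $I^{(m)}$ is $(q+1)m+\max\{0,(n-1)q-L^*\}$.

(b) For $q=p$ the bound in part (b) simplifies to
$$d\geq\max\{(q+1)m-1,\ q(m-1)+n(q-1)+1\}.$$
For other fields this simpler bound can be too small. If $n=2$, $q=4$ and $m=3$, it gives $15$, while surjectivity begins in degree $16$.

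(c) The blow-up of $\PP^2$ at its rational points is a divisor in the flag variety of $\SL_3$, cf. \cite{Lan19}. So for $n=2$, part (b) is closely related to the non-vanishing theorems of Griffith and Andersen \cite{Grf80, And79}. Leading $p$-adic digits appear in a similar way in the work of Gao and Raicu on the incidence correspondence \cite{GR24}.
\end{remark}

It is convenient to measure the degree by the integer
$$a=a(d,m):=d+1-(q+1)m.$$
The surjectivity in Theorem \ref{main}(b) will be deduced from the next result, which concerns question (3).

\begin{thm}\label{rank}
(a) Suppose that for some $e\geq 0$ with $p^{e+1}\leq q$, we have $p^e\mid a$ and $a\geq (n-1)(q-p^{e+1})$. Then
\begin{equation}\label{formula}
H(d,m)=\binom{n+m-1}{n}\,\rho\big(d-q(m-1)\big)+\sum_{j=0}^{m-2}\binom{n+j}{n}\,\tau_{d-qj}.
\end{equation}
In particular, if $q=p$, then \eqref{formula} holds for all $d\geq (p+1)m-1$.

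(b) If $a\geq (n-1)(q-p)+p$, then $I^{(m)}_d=(I^m)_d$. In particular, if $q=p$, then the symbolic and the ordinary power agree in all degrees $d\geq (p+1)m+p-1$, independently of $n$.
\end{thm}

Over a prime field, \eqref{formula} thus covers every degree in which B\'ezout's theorem does not force the forms in $I^{(m)}_d$ to vanish on the rational lines. For $n=2$ and $q=p$ it determines the whole Hilbert function (Remark \ref{plane}). Our answer to (3) is otherwise incomplete: when $\ev_{d,m}$ does not have maximal rank, we do not compute its rank for $a<0$, or for those $a<(n-1)(q-p)$ which are excluded in Theorem \ref{rank}(a).

The proof of Theorem \ref{rank} realises $\bigoplus_m I^{(m)}$ as a ring of invariants of a unipotent group, an idea that goes back to Nagata \cite{Nag59}. For the rational points, the Frobenius map lets us work with a single additive group acting on a determinantal ring. The equations of this ring contain $q$-th powers, so the terms of its resolution acquire higher cohomology. We show that under our hypothesis this cohomology lies in degrees too low to contribute. The rank is then given by an Euler characteristic.

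\section{Basics}

This section collects the standard facts that are used later. We write $N=n+1$ throughout.

\subsection{Finite schemes and their resolutions}\label{finite}

Let $\mathfrak{a}\subset S$ be the saturated ideal of a non-empty finite scheme $Z\subset\PP^n$. The minimal free resolution of $S/\mathfrak{a}$ has length $n$. Let $b(Z)$ be the largest degree of a generator of its last term. By local duality (see \cite[Ch.~4]{Eis05}),
\begin{equation}\label{duality}
S_d\rightarrow H^0(Z,\mathcal{O}(d))\ \text{ is surjective}\iff d\geq b(Z)-n.
\end{equation}
For a power $\pi$ of $p$, let $\mathfrak{a}^{[\pi]}$ be the ideal generated by the $\pi$-th powers of the elements of $\mathfrak{a}$. The Frobenius map of $S$ is flat. Hence, if we raise all the matrix entries in the minimal resolution of $S/\mathfrak{a}$ to the $\pi$-th power, we get the minimal resolution of $S/\mathfrak{a}^{[\pi]}$. So $\mathfrak{a}^{[\pi]}$ is the saturated ideal of a finite scheme $Z^{[\pi]}$, and
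\begin{equation}\label{frob}
b(Z^{[\pi]})=\pi\, b(Z).
\end{equation}

\subsection{Representations of $\SL_2$}\label{SL2}

Let $V=k\bx\oplus k\by$ be the standard representation of the algebraic group $\SL_2$ over $k$. Let $B$ be the stabiliser of the line $k\bx$. Its unipotent radical $U$ acts by $\bx\mapsto\bx$, $\by\mapsto\by+c\bx$. We give $\bx$ and $\by$ the weights $1$ and $-1$, and we write $k_\lambda$ for the one-dimensional $B$-module of weight $\lambda$. For a finite-dimensional $B$-module $W$ and $\nu\in\Z$, put
$$H^j(W,\nu):=H^j(B,W\otimes k_{-\nu}).$$
This is the part of weight $\nu$ in $H^j(U,W)$. Thus $H^0(W,\nu)$ is the space of $U$-invariants in the weight space $W_\nu$, and $H^j(W\otimes k_\lambda,\nu)=H^j(W,\nu-\lambda)$.

The groups $H^j(U,W)$ are computed by the normalised Hochschild complex with terms $W\otimes (c\,k[c])^{\otimes j}$, where $c$ has weight $-2$. In weight $\nu$ this is a finite complex. Its term of degree $0$ is $W_\nu$, and its term of degree $j\geq 1$ contains $\binom{l-1}{j-1}$ copies of $W_{\nu+2l}$ for each $l\geq j$. Therefore
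\begin{equation}\label{euler}
\sum_{j\geq 0}(-1)^j\dim H^j(W,\nu)=\dim W_\nu-\dim W_{\nu+2}.
\end{equation}

Let $V_l=\Sym^lV$, and let $D_l\cong V_l^*$ be the $l$-th divided power of $V$. We call a finite-dimensional $\SL_2$-module \emph{good} if it has a filtration whose factors are of the form $V_l$. We write $M^{(e)}$ for the $e$-th Frobenius twist of $M$. The following facts can be found in \cite[I.4 and II.3--II.5]{Jan03}.
\begin{itemize}
\item[(G1)] The tensor product of two good modules is good.
\item[(G2)] If $M$ is good, then $H^j(\SL_2,M)=0$ for $j>0$.
\item[(G3)] For every $\SL_2$-module $M$ and every $j$, we have $H^j(M,-1)=0$, and $H^j(M,\nu)\cong H^j(\SL_2,M\otimes V_\nu)$ for $\nu\geq 0$.
\item[(G4)] Multiplication of polynomials gives $V_{p^e-1}\otimes V_l^{(e)}\cong V_{p^e-1+p^el}$. In particular, $V_{p^e-1}\otimes M^{(e)}$ is good whenever $M$ is good.
\end{itemize}
We shall also use the exact sequences of $\SL_2$-modules
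\begin{align}
\label{seq1}&0\rightarrow k\bx^p\oplus k\by^p\rightarrow V_p\rightarrow V_{p-2}\rightarrow 0,\\
\label{seq2}&0\rightarrow D_l\rightarrow D_{l-1}\otimes V\rightarrow D_{l-2}\rightarrow 0\qquad (l\geq 2).
\end{align}
The second one is dual to the Koszul sequence $0\to V_{l-2}\to V_{l-1}\otimes V\to V_l\to 0$.

\subsection{The Eagon--Northcott complex}\label{EN}

Let $R$ be a polynomial ring over $k$ and let $E$ be a vector space of dimension $3$. A linear map $E\otimes k^N\to R$ can be viewed as a $3\times N$ matrix over $R$. Suppose that the ideal $J$ of its $3\times 3$ minors has codimension $N-2=n-1$. Then $R/J$ is Cohen--Macaulay, and it has the free resolution
\begin{equation}\label{resolution}
0\rightarrow F_{n-1}\rightarrow\cdots\rightarrow F_1\rightarrow F_0\rightarrow R/J\rightarrow 0,
\end{equation}
where $F_0=R$ and
$$F_i=R\otimes\Lambda^{i+2}(k^N)\otimes D^{i-1}(E)\otimes\Lambda^3E\qquad (i\geq 1),$$
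see \cite[Thm.~A2.10]{Eis95}. Here $D^{i-1}$ denotes the divided power. The construction is functorial. So if a group acts on $E$ and on $R$, and the map $E\otimes k^N\to R$ is equivariant, then \eqref{resolution} is equivariant.

\section{Computations}

\subsection{Some results on polynomials}

We first treat the parts of Theorem \ref{main} that need no group cohomology. These are part (a) and the necessity of the bound in part (b). For $w\geq 0$, put
$$\sigma_n(w):=\sum_{i=0}^n\lfloor w/q^i\rfloor.$$
In the next proposition we allow any $n\geq 0$.

\begin{prop}\label{griesmer}
Let $0\leq w\leq d$. There is a non-zero form of degree $d$ vanishing to order at least $d-w$ at every point of $\PP^n(\F_q)$ if and only if $d\leq\sigma_n(w)$.
\end{prop}

\begin{proof}
Suppose that $F$ is such a form. We prove the inequality by induction on $n$. If $n=0$, then $F$ does not vanish at the unique point, so $d=w$.

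Let $n\geq 1$, and let $\mu$ be the least order of vanishing of $F$ at a rational point. As $\sigma_n$ is increasing, we may assume that $w=d-\mu$. We may also assume that the minimum is attained at $(1:0:\cdots:0)$. Then
$$F=\sum_{j\geq\mu}x_0^{d-j}\,G_j(x_1,\dots,x_n),\qquad \deg G_j=j,\quad G_\mu\neq 0.$$
We claim that $G_\mu$ vanishes to order at least $\mu-\lfloor w/q\rfloor$ at every point $Q\in\PP^{n-1}(\F_q)$.

After a rational change of the variables $x_1,\dots,x_n$, the point $Q$ is given by $x_2=\cdots=x_n=0$. Write
$$F=\sum_\beta x_2^{\beta_2}\cdots x_n^{\beta_n}\,f_\beta(x_0,x_1),$$
and choose $\beta$ with $f_\beta\neq0$ and with $r=|\beta|$ as small as possible. Then $G_\mu$ vanishes to order at least $r$ at $Q$, and in particular $r\leq\mu$. The binary form $f_\beta$ vanishes to order at least $\mu-r$ at each point of $\PP^1(\F_q)$, so it is divisible by $\theta_{01}^{\mu-r}$. Hence $d-r\geq(q+1)(\mu-r)$, that is, $\mu-r\leq w/q$. This proves the claim.

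It follows that $\mu\leq\sigma_{n-1}(\lfloor w/q\rfloor)$: this is clear if $\mu\leq\lfloor w/q\rfloor$, and otherwise it is the induction hypothesis applied to $G_\mu$. Therefore $d=w+\mu\leq\sigma_n(w)$.

For the converse we use the construction of \cite{SS65}. For $0\leq i\leq n$, let $\Delta_i$ be the product of the non-zero rational linear forms in $x_0,\dots,x_i$, taken up to scalars. It has $1+q+\cdots+q^i$ factors, and at most $q^i$ of them are non-zero at a given rational point. Write $w=\sum_{i=0}^n\varepsilon_iq^i$ with $\varepsilon_i\geq 0$, and with $\varepsilon_i<q$ for $i<n$. Then $\prod_i\Delta_i^{\varepsilon_i}$ is a product of $\sigma_n(w)$ linear forms, and at most $w$ of them are non-zero at a given rational point. The product of any $d$ of these factors has the required property.
\end{proof}

Taking $w=d-m$, we obtain Theorem \ref{main}(a) for $d\geq m$. For $d<m$ both conditions in that statement hold trivially. We now turn to surjectivity.

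\begin{lemma}\label{monotone}
Suppose that $\ev_{d,m}$ is surjective. If $m'\geq m$ and $a(d',m')\geq a(d,m)$, then $\ev_{d',m'}$ is surjective.
\end{lemma}

\begin{proof}
By \eqref{duality}, surjectivity is preserved when $d$ increases. Since $a(d+q+1,m+1)=a(d,m)$, it is enough to treat $\ev_{d+q+1,m+1}$. We know that $\ev_{d+q+1,m}$ is surjective. So it remains to realise any Taylor term of order exactly $m$ at one rational point $P$, by a form that vanishes to order at least $m+1$ at the others.

We may take $P=(1:0:\cdots:0)$, with local coordinates $z_i=x_i/x_0$ and maximal ideal $\m_P$. Let $z_jz^\alpha$ be a monomial of degree $m$. By hypothesis there is a form $G\in S_d$ which vanishes to order at least $m$ at the other rational points and satisfies $G/x_0^d\equiv z^\alpha\bmod \m_P^m$. As $\theta_{0j}\in I$ and $\theta_{0j}/x_0^{q+1}=z_j^q-z_j$, the form $-\theta_{0j}G$ is as required.
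\end{proof}

\begin{lemma}\label{base}
If $d=q(m-1)+n(q-1)$, then $\ev_{d,m}$ is not surjective.
\end{lemma}

\begin{proof}
Let $\mathfrak{b}=(x_1^q,\dots,x_n^q)^m\subset k[x_1,\dots,x_n]$. We first recall a standard fact, cf. \cite{Bru92, BS09}. If $g\in k[x_1,\dots,x_n]$ has degree at most $d$ and vanishes to order at least $m$ on $\F_q^n$, then its homogeneous part of degree $d$ lies in $\mathfrak{b}$. Indeed, the polynomials
$$\prod_{i=1}^n x_i^{\beta_i}(x_i^q-x_i)^{\alpha_i}\qquad(0\leq\beta_i<q,\ \alpha_i\geq 0)$$
form a basis of $k[x_1,\dots,x_n]$, and their top-degree parts are distinct monomials. By the Chinese remainder theorem, $g$ lies in $(x_1^q-x_1,\dots,x_n^q-x_n)^m$. This ideal is spanned by the basis elements with $|\alpha|\geq m$, and the fact follows.

Now consider the monomial $G=x_1^{q(m-1)}(x_1\cdots x_n)^{q-1}$. It has degree $d$ and it does not lie in $\mathfrak{b}$. Suppose that $\ev_{d,m}$ is surjective. Then there is a form $F\in S_d$ such that $F-G$ vanishes to order at least $m$ at the rational points with $x_0\neq 0$, and $F$ vanishes to order at least $m$ at those with $x_0=0$. Applying the fact to $F(1,x_1,\dots,x_n)-G$, we get
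$$F(0,x_1,\dots,x_n)-G\in\mathfrak{b}.$$
The fact also applies to $F(0,x_1,\dots,x_n)$ itself, which vanishes to order at least $m$ at the origin because $d\geq m$. Hence $G\in\mathfrak{b}$, a contradiction.
\end{proof}

The Frobenius map amplifies this obstruction, and this is where $L^*$ enters.

\begin{prop}\label{necessary}
If $\ev_{d,m}$ is surjective, then $a(d,m)\geq\max\{0,(n-1)q-L^*\}$.
\end{prop}

\begin{proof}
A rational line meets $Z_m$ in a scheme of length $(q+1)m$. Restricting to that line gives $d+1\geq(q+1)m$, that is, $a(d,m)\geq0$.

Let $\pi$ be as in the definition of $L^*$, and put
$$m_1=L^*/\pi-n+2,\qquad m'=\pi(m_1-1)+n(\pi-1)+1=L^*+\pi-n+1.$$
Then $m_1\geq 1$ since $L^*\geq(n-1)\pi$, and $m'\geq m$ since $L\leq L^*+\pi-1$. By Lemma \ref{base} and \eqref{duality},
$$b(Z_{m_1})\geq q(m_1-1)+n(q-1)+n+1=q(L^*/\pi+1)+1.$$
So by \eqref{frob} and \eqref{duality}, the restriction of forms to $Z_{m_1}^{[\pi]}$ is not surjective in the degree
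$$d'=q(L^*+\pi)+\pi-n-1.$$
Every monomial $z^\alpha$ of degree $m'$ in $n$ variables satisfies $\sum_i\lfloor\alpha_i/\pi\rfloor\geq m_1$. Hence $\m_P^{m'}\subset(\m_P^{m_1})^{[\pi]}$ at each rational point $P$, which means that $Z_{m_1}^{[\pi]}\subset Z_{m'}$. Thus $\ev_{d',m'}$ is not surjective. By Lemma \ref{monotone} we must have
$$a(d,m)>a(d',m')=(n-1)q-L^*-1,$$
as required.
\end{proof}

\subsection{A ring of invariants}

Let $R=k[x_0,\dots,x_n,y_0,\dots,y_n]$, bigraded by the degrees in $x$ and in $y$. We identify $R$ with $\Sym(V\otimes k^N)$, so that $U$ acts by $y\mapsto y+cx$ and the elements of bidegree $(h,m)$ have weight $h-m$. Let $J$ be the ideal of $3\times3$ minors of the matrix
\begin{equation}\label{matrix}
\begin{pmatrix}x_0&x_1&\cdots&x_n\\ y_0&y_1&\cdots&y_n\\ x_0^q&x_1^q&\cdots&x_n^q\end{pmatrix},
\end{equation}
whose rows we denote by $x$, $y$ and $x^q$. The ideal $J$ is bigraded and stable under $B$. Put $C=R/J$, and let $C_{h,m}$ be its part of bidegree $(h,m)$.

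\begin{lemma}\label{domain}
The ideal $J$ has codimension $N-2$, and $C$ is a Cohen--Macaulay domain. The substitution $y=sx^q+tx$ embeds $C$ in the polynomial ring $S[s,t]$.
\end{lemma}

\begin{proof}
Let $\Omega\subset\mathrm{Spec}\,C$ be the open set where $x$ and $x^q$ are linearly independent. Where $\theta_{ij}\neq0$, the ideal $J$ is generated by the minors that contain the columns $i$ and $j$, and these express the other $y_l$ in terms of $y_i$ and $y_j$. So $\Omega$ is a vector bundle over an open subset of $\mathbb{A}^N$, with fibre coordinates $s,t$ given by $y=sx^q+tx$. It is integral of dimension $N+2$.

Outside $\Omega$, the vector $x$ lies on one of finitely many lines through the origin. Hence the complement of $\Omega$ has dimension $N+1$, and $J$ has codimension $N-2$. By Section \ref{EN}, the ring $C$ is Cohen--Macaulay. So all its associated primes have dimension $N+2$, and they lie in $\Omega$. Therefore $C$ embeds in the function field of $\Omega$.
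\end{proof}

\begin{prop}\label{invariants}
For $m\geq1$ and $h=d-qm$, the map $g\mapsto g(x,x^q)$ is an isomorphism from the space of $U$-invariants in $C_{h,m}$ onto $I^{(m)}_d$.
\end{prop}

\begin{proof}
We view $C$ inside $S[s,t]$. Here $s$ and $t$ have bidegrees $(-q,1)$ and $(-1,1)$, and $U$ acts by $t\mapsto t+c$. So the invariants in $C_{h,m}$ are the elements of $C$ of the form $s^mF$ with $F\in S_d$, and our map sends $s^mF$ to $F$. We have to show that
$$s^mF\in C\iff F\in I^{(m)}.$$

Suppose that $s^mF=g(x,sx^q+tx)$ with $g\in R$ of bidegree $(h,m)$. Put $s=1$ and $t=-x_i^{q-1}$. The $j$-th entry of $sx^q+tx$ becomes $\theta_{ij}/x_i$, so $x_i^mF\in I^m$. This holds for each $i$, and each $I_P^m$ is $I_P$-primary. Hence $F\in I^{(m)}$.

Conversely, let $F\in I^{(m)}$. In $S[1/x_i]$ the ideals of the rational points are pairwise comaximal, and their intersection is generated by $\theta_{i0},\dots,\theta_{in}$. So $F\in(\theta_{i0},\dots,\theta_{in})^mS[1/x_i]$. Since
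$$s\,\theta_{ij}=x_iy_j-x_jy_i\in C,$$
we get $s^mF\in C[1/x_i]$ for all $i$. The quotient of $C$ by the ideal $(x_0,\dots,x_n)$ is $k[y_0,\dots,y_n]$, so this ideal has height $2$. As $C$ is Cohen--Macaulay, it has depth $2$, and therefore $\bigcap_iC[1/x_i]=C$.
\end{proof}

\subsection{Cohomology and the rank of the interpolation map}

The next lemma measures how fast higher cohomology can appear when the weight $\nu$ becomes negative. For $e=0$ it is a version of the known bound on good filtration dimensions for $\SL_2$, cf. \cite{Par01}. The point for us is that the bound improves when $\nu+1$ is divisible by $p^e$.

\begin{lemma}\label{vanishing}
Let $M$ be a good module and let $e,r,l\geq 0$. Suppose that
$$p^e\mid\nu+1\qquad\text{and}\qquad\nu+1\geq-r\,p^{e+1}.$$
Then $H^j(D_l\otimes M,\nu)=0$ for all $j>r+l$.
\end{lemma}

\begin{proof}
We first take $l=0$. We prove the statement by induction on $r$ for all modules of the form $W=M\otimes M'^{(e)}$, with $M$ and $M'$ good.

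Let $r=0$. If $\nu=-1$, we apply (G3). Otherwise $\nu=p^e-1+p^ei$ with $i\geq 0$, and
$$W\otimes V_\nu\cong M\otimes V_{p^e-1}\otimes(M'\otimes V_i)^{(e)}.$$
This module is good by (G1) and (G4), and we conclude by (G2) and (G3).

Let $r\geq1$, and put $\nu'=\nu+p^{e+1}$. By \eqref{seq1}, the $B$-module $Q=V_p/k\bx^p$ has a filtration with the factors $k_{-p}$ and $V_{p-2}$. Consider the exact sequence of $B$-modules
$$0\rightarrow W\otimes k_{p^{e+1}}\rightarrow W\otimes V_p^{(e)}\rightarrow W\otimes Q^{(e)}\rightarrow0.$$
In weight $\nu'$ it gives an exact sequence
$$H^{j-1}(W\otimes Q^{(e)},\nu')\rightarrow H^j(W,\nu)\rightarrow H^j(W\otimes V_p^{(e)},\nu').$$
Let $j>r$. The term on the right vanishes by the induction hypothesis. So do the groups $H^{j-1}(W,\nu'+p^{e+1})$ and $H^{j-1}(W\otimes V_{p-2}^{(e)},\nu')$, and hence so does the term on the left. This settles the case $l=0$.

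The case $l=1$ follows, because $D_1\otimes M$ is good. For $l\geq2$, the sequence \eqref{seq2} gives an exact sequence
$$H^{j-1}(D_{l-2}\otimes M,\nu)\rightarrow H^j(D_l\otimes M,\nu)\rightarrow H^j(D_{l-1}\otimes V\otimes M,\nu),$$
and we finish by induction on $l$.
\end{proof}

We apply this to the resolution \eqref{resolution} of $C$. The space $E$ has a basis $\bx,\by,\bz$ corresponding to the three rows of \eqref{matrix}, of bidegrees $(1,0)$, $(0,1)$ and $(q,0)$. As a $B$-module, $E=V\oplus k_q$. Therefore
\begin{equation}\label{terms}
F_i\cong\bigoplus_{r=1}^i\ R\otimes\Lambda^{i+2}(k^N)\otimes D_{i-r}\otimes k_{qr}\qquad(1\leq i\leq n-1),
\end{equation}
where $B$ acts trivially on $k^N$. The action of $B$ preserves the total degree. The part of $R$ of any given total degree is a direct sum of tensor products of modules $V_l$, so it is good by (G1).

\begin{prop}\label{mainProp}
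Let $h=d-qm$. Under the hypothesis of Theorem \ref{rank}(a), we have
$$\dim I^{(m)}_d=\dim C_{h,m}-\dim C_{h+1,m-1}.$$
\end{prop}

\begin{proof}
Let $C'$ and $F_i'$ denote the parts of total degree $h+m$ in $C$ and $F_i$. Put $\nu=h-m$, so that $\nu+1=a$. The hypothesis gives
$$p^e\mid a-qr\qquad\text{and}\qquad a-qr\geq-r\,p^{e+1}\qquad(0\leq r\leq n-1).$$
By Lemma \ref{vanishing}, applied with the weight $\nu-qr$, the $r$-th summand in \eqref{terms} has no cohomology of weight $\nu$ in degrees above $r+(i-r)=i$. The case $r=0$ of the same lemma deals with $F_0=R$. Thus
$$H^j(F_i',\nu)=0\qquad\text{for all }j>i\geq0.$$
Breaking \eqref{resolution} into short exact sequences, we see that $H^j(C',\nu)$ vanishes as soon as $H^{j+i}(F_i',\nu)$ vanishes for every $i$. So $H^j(C',\nu)=0$ for all $j>0$. On the other hand, $H^0(C',\nu)\cong I^{(m)}_d$ by Proposition \ref{invariants}. The result now follows from \eqref{euler}.
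\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
(a) Put $Z=X^q$. By \eqref{resolution}, we have
$$\sum_{h,m}\dim C_{h,m}\,X^hY^m=\frac{K}{(1-X)^N(1-Y)^N},$$
where
$$K=1+\sum_{j=3}^N(-1)^j\binom Nj\,XYZ\ \mathrm{h}_{j-3}(X,Y,Z)$$
and $\mathrm{h}_l$ is the complete symmetric polynomial of degree $l$. By Lagrange interpolation, the sum of $X^jYZ/((X-Y)(X-Z))$ over the cyclic permutations of $X,Y,Z$ equals $1$ for $j=0$, vanishes for $j=1,2$, and equals $XYZ\,\mathrm{h}_{j-3}$ for $j\geq3$. Hence
$$K=\frac{(1-X)^N\,YZ}{(X-Y)(X-Z)}+\frac{(1-Y)^N\,XZ}{(Y-X)(Y-Z)}+\frac{(1-Z)^N\,XY}{(Z-X)(Z-Y)}.$$
Let $T=\sum_l\tau_lX^l=(1-Z)^N/(1-X)^N$. By Proposition \ref{mainProp}, the dimension of $I^{(m)}_d$ is the coefficient of $X^hY^m$ in
\begin{multline*}
\frac{(1-Y/X)\,K}{(1-X)^N(1-Y)^N}=\frac{Z}{(Z-Y)(1-X)^N}\\
+\frac{YZ}{X(X-Z)(1-Y)^N}+\frac{Y(X-Y)\,T}{(Z-X)(Z-Y)(1-Y)^N}.
\end{multline*}
We substitute $Y=uX^q$, so that $X^hY^m$ becomes $X^du^m$. The right hand side becomes the power series
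$$\frac1{(1-u)(1-X)^N}-\frac{u}{(1-uX^q)^N}\left(\frac{uT}{1-u}+\frac{T-X^{2q-2}}{1-X^{q-1}}\right).$$
The coefficient of $X^du^m$ in the first term is $\dim S_d$. So $H(d,m)$ is the coefficient of $X^du^m$ in the term that is subtracted. This gives
$$H(d,m)=\sum_{j=0}^{m-2}\binom{n+j}n\tau_{d-qj}+\binom{n+m-1}n\,\gamma,$$
where $\gamma$ is the coefficient of $X^\delta$ in $(T-X^{2q-2})/(1-X^{q-1})$, and
\begin{equation}\label{delta}
\delta=d-q(m-1)=a+m+q-1\geq q.
\end{equation}
If $q-1\nmid\delta$, then $\gamma=\rho(\delta)$ by definition. If $q-1\mid\delta$, then $\delta\geq2q-2$, so the contribution of $-X^{2q-2}$ cancels that of $\tau_0=1$. Again $\gamma=\rho(\delta)$, and \eqref{formula} follows.

(b) We keep the notation of the proof of Proposition \ref{mainProp}. The hypothesis now gives $a-qr\geq-(r-1)p$ for $1\leq r\leq n-1$. By Lemma \ref{vanishing} with $e=0$, we get $H^i(F_i',\nu)=0$ for all $i\geq1$. So the part $J'$ of $J$ of total degree $h+m$ satisfies $H^1(J',\nu)=0$. Hence every $U$-invariant in $C_{h,m}$ lifts to a $U$-invariant of bidegree $(h,m)$ in $R$.

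The ring $R^U\cong(R\otimes\Sym V)^{\SL_2}$ is generated by the $x_i$ and the minors $x_iy_j-x_jy_i$. This is the first fundamental theorem for $\SL_2$, which is valid in every characteristic \cite{DCP76}. The substitution $y=x^q$ sends these minors to the $\theta_{ij}$. By Proposition \ref{invariants}, we conclude that $I^{(m)}_d\subset I^m$. The other inclusion is clear.
\end{proof}

\begin{remark}\label{plane}
Let $n=2$ and $q=p$. If $d<(p+1)m$, then every form in $I^{(m)}_d$ vanishes on all the rational lines, so it is divisible by their product $\Delta_2$. As $\Delta_2$ vanishes to order exactly $p+1$ at each rational point, we get
$$I^{(m)}_d=\Delta_2\cdot I^{(m-p-1)}_{d-p^2-p-1},$$
where $I^{(j)}=S$ for $j\leq0$. Together with \eqref{formula}, this determines $H(d,m)$ for all $d$ and $m$.
\end{remark}

In view of Proposition \ref{necessary}, the following result completes the proof of Theorem \ref{main}.

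\begin{thm}
If $a(d,m)\geq\max\{0,(n-1)q-L^*\}$, then $\ev_{d,m}$ is surjective.
\end{thm}

\begin{proof}
Put $L_0=\min\{L^*,(n-1)q\}$ and $m_0=L_0-n+2$, so that $1\leq m_0\leq m$. Define $d_0$ by
$$a_0:=a(d_0,m_0)=(n-1)q-L_0.$$
Our assumption is that $a(d,m)\geq a_0$. By Lemma \ref{monotone}, it is enough to show that $\ev_{d_0,m_0}$ is surjective.

We check that Theorem \ref{rank}(a) applies to the pair $(d_0,m_0)$. If $L^*\geq(n-1)q$, then $a_0=0$ and we take $p^e=q/p$. Otherwise $(n-1)\pi\leq L^*<(n-1)q$, so $p\pi\leq q$, and we take $p^e=\pi$. Then $\pi$ divides $a_0=(n-1)q-L^*$. Moreover $L^*\leq L<(n-1)p\pi$ by the maximality of $\pi$, which gives $a_0>(n-1)(q-p\pi)$.

By \eqref{delta}, the argument of $\rho$ in \eqref{formula} is
$$\delta=a_0+m_0+q-1=n(q-1)+1.$$
By Theorem \ref{known}, we have $\rho(\delta)=|\PP^n(\F_q)|$. For $j\leq m_0-2$ we have $d_0-qj\geq\delta+q>(n+1)(q-1)$, so $\tau_{d_0-qj}=0$. Hence
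$$H(d_0,m_0)=\binom{n+m_0-1}{n}\,|\PP^n(\F_q)|.$$
This is the length of $Z_{m_0}$, so $\ev_{d_0,m_0}$ is surjective.
\end{proof}

\end{document}
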